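\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}
\newcommand{\gap}{\gtrapprox}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Which angles are guaranteed below half the dimension?}
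\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How large can the Hausdorff dimension of a compact set $A\subset\R^n$ be if no three points of $A$ form a given angle $\al$? For $\al\ne 0,90^\circ,180^\circ$ we lower the upper bound $n-1$ to $(\frac12-c_\al)n$, where $c_\al>0$, for all sufficiently large $n$. Each of the three excluded angles is known to be avoided by a set of dimension $n/2$. Thus in high dimensions the right angle requires a strictly larger dimension than any other given angle in $(0,180^\circ)$.
\end{abstract}

\maketitle

\section{Introduction}

A recurring theme of geometric measure theory is that a set of large Hausdorff dimension cannot avoid a prescribed configuration. One of the simplest configurations invariant under similarities is an angle. Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite{hetes} introduced the following quantity.

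\begin{defin}
A set \emph{contains the angle} $\al$ if $\angle(y-x,z-x)=\al$ for three of its points, all distinct. We write $C(n,\al)$ for the supremum of the Hausdorff dimensions of those compact subsets of $\R^n$ that do not contain $\al$.
\end{defin}

They proved that $C(n,\al)\le n-1$, with equality for $0$ and $180^\circ$, and that $C(n,90^\circ)\le\lceil n/2\rceil$. M\'ath\'e \cite{mathe} showed that $C(n,90^\circ)\ge n/2$, that $C(n,\al)\ge n/8$ for every $\al$, and that $C(n,\al)\ge n/4$ if $\cos^2\al$ is rational. Fraser \cite{fraser} extended the last bound to algebraic $\cos\al$. Harangi \cite{harangi} constructed self-similar sets of dimension linear in $n$ that avoid a neighborhood of $\al$, for any $\al\notin\{0,60^\circ,90^\circ,120^\circ,180^\circ\}$.

For $\al\neq90^\circ$ we know of no published upper bound below $n-1$. The set of all angles has positive measure if the dimension exceeds $(n+1)/2$, by Iosevich, Mourgoglou and Palsson \cite{imp}, and Iosevich and Palsson \cite{ip} lowered this to $n/2$. These results do not produce any prescribed angle. It was suggested in \cite{hetes} that $90^\circ$ is exceptional, but the above bounds do not show whether it is easier or harder to find than the other angles.

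\begin{question}
Which angles are guaranteed by a dimension smaller than $n/2$?
\end{question}

We answer this for each fixed angle and large $n$.

\begin{thm}\label{main}
For every $\al\in(0,180^\circ)\setminus\{90^\circ\}$ there are $c_\al>0$ and $n_\al$ such that
\[
C(n,\al)\le\Big(\frac12-c_\al\Big)n\qquad(n\ge n_\al).
\]
\end{thm}

Together with the known lower bounds (Table~\ref{table}), this gives the following.

\begin{cor}
We have $\limsup_{n\to\infty}C(n,\al)/n<1/2$ if and only if $\al\notin\{0,90^\circ,180^\circ\}$.
\end{cor}

\begin{table}[h]
\caption{Bounds for $C(n,\al)$}\label{table}
\centering
\begin{tabular}{l|l|l|l}
$\al$ & lower bound & upper bound in \cite{hetes} & new, for $n\ge n_\al$\\
\hline
$0,180^\circ$ & $n-1$ & $n-1$ &\\
$90^\circ$ & $n/2$ & $\lceil n/2\rceil$ &\\
other, $\cos\al$ algebraic & $n/4$ & $n-1$ & $(1/2-c_\al)n$\\
all remaining angles & $n/8$ & $n-1$ & $(1/2-c_\al)n$
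\end{tabular}
\end{table}

By passing to compact subsets one gets the same result for analytic sets. Our $c_\al$ is very small and our $n_\al$ very large. We do not determine $C(n,\al)$, and we obtain nothing new for small $n$.

The main step is Theorem~\ref{exact}: slightly below dimension $n/2$, many angles close to $\al$ force the angle $\al$ itself. In Section~\ref{sec:given} we deduce Theorem~\ref{main} from it by a volume argument. The obstacle to proving Theorem~\ref{exact} by Fourier analysis is that at dimension $n/2$ the relevant oscillatory integrals need not decay, as lattices show. In Sections~\ref{sec:sum}--\ref{sec:quiet} we prove that on suitable subsets the decay fails only at a sparse set of frequencies. In Section~\ref{sec:exact} we avoid these frequencies by varying the shape of the triangle. This is possible because, for $\al\ne90^\circ$, the squared side lengths of the triangles with angle $\al$ lie on a curved surface.

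The link between such resonances and additive energy is familiar from Dyatlov and Zahl \cite{dz}. Section~\ref{sec:dual} is in the spirit of Bourgain's discretized ring theorem \cite{bourgain} and of Hochman's inverse theorem \cite{hochman}, which attaches a subspace to each scale. We need estimates uniform in $n$, and obtain them from Fisher information.

\begin{notation}
The Euclidean norm is $|x|$, but \emph{all distances in $\R^n$ refer to} $\|x\|=|x|/\sqrt n$. Closed balls are denoted by $B(x,r)$, and $B_r=B(0,r)$. Thus a cube of side $r$ has diameter $r$, the volume of $B_r$ is between $(2r)^n$ and $(5r)^n$, and $B_R$ is covered by $(3R/r)^n$ balls of radius $r\le R$. The letter $C$ stands for absolute constants, in particular independent of $n$. In estimates angles are measured in radians, and writing $\angle(u,v)$ presupposes $u,v\ne0$.
\end{notation}

We will use the Pl\"unnecke--Ruzsa inequality, Ruzsa's covering lemma and the Balog--Szemer\'edi--Gowers theorem (see \cite{tv}), and also Nazarov's uncertainty principle (\cite{nazarov}; see also \cite{jaming}).

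\begin{thm}\label{additive}
Let $E,P\subset\Z^n$ be finite and non-empty, and let $K\ge2$.
\begin{itemize}
\item[(i)] If $|E+P|\le K|P|$, then any sum of $j$ copies of $\pm E$ has at most $K^j|P|$ elements, and $E$ is covered by at most $K$ translates of $P-P$.
\item[(ii)] If $x_1+x_2=x_3+x_4$ has at least $|E|^3/K$ solutions in $E$, then some $E'\subset E$ satisfies $|E'|\ge K^{-C}|E|$ and $|E'+E'|\le K^C|E|$.
\end{itemize}
\end{thm}

\begin{thm}\label{naz}
If $E,\Sigma\subset\R$ have finite measure and $u\in L^2(\R)$, then
\[
\|u\|_2\le Ce^{C|E||\Sigma|}\big(\|u\|_{L^2(\R\setminus E)}+\|\hat u\|_{L^2(\R\setminus\Sigma)}\big).
\]
\end{thm}

\section{Finding a given angle}\label{sec:given}

From now on $\al\in(0,180^\circ)\setminus\{90^\circ\}$ is fixed. The next theorem is proved in Section~\ref{sec:exact}.

\begin{thm}\label{exact}
For every $K_1\ge2$ there are $\eps,c>0$ and $n_0$, depending only on $\al$ and $K_1$, with the following property. Let $n\ge n_0$ and $0\le\tau\le\eps$, and let $\mu^1,\mu^2,\mu^3$ be measures on $B_1\subset\R^n$ with
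\[
\mu^i(B(x,r))\le r^{(1/2-c)n}\qquad(x\in\R^n,\ 0<r\le1).
\]
Suppose that the triples $(x,y,z)$ with $|\angle(z-x,y-\tau x)-\al|<\eps$ have $\mu^1\times\mu^2\times\mu^3$ measure at least $K_1^{-n}$. Then $\angle(z-x,y-\tau x)=\al$ for some triple in the support of this product.
\end{thm}

Letting $\tau\to0$ allows us to separate the two arms of the angle.

\begin{lemma}\label{blowup}
Suppose that the compact set $A\subset\R^n$ does not contain $\al$, and let $0<s<\dim A$. Then there is a probability measure $\nu$ on $B_1$ with $\nu(B(x,r))\le C^nr^s$ for all $x,r$, for which the following holds. For each $K\geq2$ there are $\eps,c>0$ and $n_0$, depending only on $\al$ and $K$, such that if $n\ge n_0$ and $s\ge(1/2-c)n$, then for all $r>0$
\begin{equation}\label{miss}
\nu^4\big\{\|a'-a\|\le r,\ \|b'-b\|\le r,\ |\angle(a'-a,b'-b)-\al|<\eps\big\}\le K^{-n}r^{2s}.
\end{equation}
\end{lemma}

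\begin{proof}
Take a compact subset of $A$ of positive and finite $\mathcal H^s$ measure. The upper density of such a set lies in $[2^{-s},1]$ almost everywhere \cite[Theorem 6.2]{mattila}. Restricting $\mathcal H^s$ to a further compact subset, we get a non-zero measure $\mu$ with $\mu(B(x,r))\le2(4r)^s$ for all $x$ and all $r$ below some $r_0$. Let $\mu_{x,r}$ be the image of $r^{-s}\mu|_{B(x,r)}$ under $y\mapsto(y-x)/r$.

Let $\mathcal M$ be the set of measures on $B_1$ of mass at least $1/2$ that give mass at most $2(4\rho)^s$ to every ball of radius $\rho$. It is compact and metrizable in the weak topology. For $\mu$ almost every $x$ we have $\mu_{x,r}\in\mathcal M$ for arbitrarily small $r$. Hence for each $j$ there is $U_j\subset\mathcal M$ of diameter less than $1/j$ such that
\[
E_j=\{x:\mu_{x,r}\in U_j\text{ for arbitrarily small }r\}
\]
is not $\mu$-null. Along a subsequence the sets $U_j$ converge to a single measure $\nu\in\mathcal M$. Choose $x_j\in E_j$ which is a $\mu$-density point of $\overline{E_j}$, and then $r_j$ with $\mu_{x_j,r_j}\in U_j$ and $\mu(B(x_j,r_j)\setminus\overline{E_j})\le r_j^s/j$.

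Fix $a$ in the support of $\nu$. There are $a_j\to a$ with $x_j'=x_j+r_ja_j\in E_j$, and then $\tau_j\to0$ with $\mu_{x_j',\tau_jr_j}\in U_j$. Since $A$ does not contain $\al$, we have $\angle(b'-b,\,a'-a_j-\tau_jb)\ne\al$ whenever $a'$ is in the support of $\mu_{x_j,r_j}$ and $b,b'$ are in that of $\mu_{x_j',\tau_jr_j}$. Given $b_0$ and $r$, substitute
\[
b=b_0+3rx,\qquad b'=b_0+3rz,\qquad a'=a_j+\tau_jb_0+3ry\qquad(x,y,z\in B_1).
\]
The angle becomes $\angle(z-x,y-\tau_jx)$. Divide the measures by $2(12r)^s$, apply Theorem~\ref{exact}, let $j\to\infty$, and integrate in $a$. We find that the quadruples in \eqref{miss} with $b$ in a given cube $Q$ of side $r$ have measure at most $C^nK_1^{-n}r^{3s}$.

Trivially their measure is also at most $C^nr^s\nu(Q+B_r)^2$. Summing the geometric mean of these two bounds over a grid of cubes gives $C^nK_1^{-n/2}r^{2s}$. It remains to normalize $\nu$ and take $K_1=(CK)^2$.
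\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $C(n,\al)\le C(n+1,\al)$, we may assume that $n$ is even. Suppose that a compact set of dimension greater than $s=(1/2-c)n$ does not contain $\al$, and take $\nu$ from Lemma~\ref{blowup}. Interchanging $b$ and $b'$ in \eqref{miss} replaces $\al$ by $180^\circ-\al$. We will use nothing but $\nu$, so we may assume that $\al$ is acute.

By a \emph{scale} we mean one of $1,2^{-1},\dots,2^{-m}$, where $m=m(\al)$ is chosen at the end. We take $c\le\min(1/m,1/4)$ small enough for the two applications of \eqref{miss} below, and $n$ large in terms of $\al$ and $m$. Then $r^s\le2^nr^{n/2}$ for $r\ge2^{-m}$, and factors depending only on $m$ are at most $2^n$. In this proof $D$ denotes constants that depend on $\al$ but not on $m$ or $n$.

\emph{Step 1: a nearly injective linear map.} Let $J$ be a random orthogonal conjugate of multiplication by $i$ on $\R^n=\mathbb C^{n/2}$. Put $g=(\cos\al)I+(\sin\al)J$ and $S(a,b)=a-gb$. (Maps of this type, with arbitrary rotations, are also used in \cite{ip}.) The map $g$ is orthogonal, and $gv$ is uniformly distributed on the $(n-2)$-sphere of vectors of length $\|v\|$ at angle $\al$ to $v$. So $\|u-gv\|\le2\de$ has probability at most $(D\de/\|v\|)^{n-2}$. For $p=(a,b)$ let
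\begin{gather*}
N_\de(p)=\{p':\|Sp-Sp'\|\le\de\},\\
F_\de(p)=\{(a',b')\in N_{2\de}(p):\|b-b'\|>D_1\de\}.
\end{gather*}
Here $D_1=4+4/\eps$, with the $\eps$ that belongs to a constant $K$ in \eqref{miss}. On $F_\de(p)$ we have $\|a'-a\|\le2\|b'-b\|$ and $|\angle(a'-a,b'-b)-\al|<\eps$. Summing over the dyadic sizes $r\in[\de,2]$ of $\|b'-b\|$, we get for each scale $\de$
\[
\E\int\nu^2(F_\de(p))\,d\nu^2(p)\le\sum_r(D\de/r)^{n-2}K^{-n}(2r)^{2s}\le D^nK^{-n}\de^n,
\]
with $D$ independent of $K$. On the other hand, $B_2$ meets at most $(C/\de)^n$ grid cubes of side $\de$. So for an absolute $C_0$ the first of the inequalities
\begin{equation}\label{good}
\nu^2(N_\de(p))>2C_0^{-n}\de^n,\qquad\nu^2(F_\de(p))\le C_0^{-n}\de^n
\end{equation}
fails on a set of measure at most $2^{-n}$. By Markov's inequality we can fix $K=K(\al)$, and then $g$, so that \eqref{good} holds at all scales on a set $G\subset B_1\times B_1$ with $\nu^2(G)\ge9/10$.

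Let $p,p'\in G$ and let $\de$ be a scale. If $\|Sp-Sp'\|\le\de$, then $N_\de(p)\subset N_{2\de}(p')$ has a point outside $F_\de(p)\cup F_\de(p')$. Therefore
\begin{equation}\label{colip}
\|Sp-Sp'\|\le\de\quad\Longrightarrow\quad\|a-a'\|,\|b-b'\|\le3D_1\de.
\end{equation}
Moreover $N_\de(p)\setminus F_\de(p)\subset B(a,2D_1\de)\times B(b,2D_1\de)$. Each of these balls has measure at most $D^n\de^{n/2}$, and hence, by \eqref{good}, at least $D^{-n}\de^{n/2}$. Consequently $G\subset A'\times A'$ for a closed set $A'$ which, at each scale $r$, is covered by $D^nr^{-n/2}$ balls of radius $r$.

\emph{Step 2: cutting $A'$ by cones.} An \emph{$\eta$-chain} is a finite sequence with steps of length at most $\eta$. We claim that there is $\eta=\eta(\al)>0$ such that, for each scale $r$, we can delete from $A'$ a set of measure at most $2^{-n}$ so that every $\eta r$-chain in the rest stays within distance $r$ of its first point.

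Let $\gamma=\al/100$, and let $\om=D_2^{-n}$ with $D_2=D_2(\al)$ large. Partition $A'$ into at most $D^nr^{-n/2}$ cells of diameter at most $\gamma r$, and mark a point in each. Discard the cells of measure less than $\om r^{n/2}$. Consider the ordered pairs $(Q,Q')$ of remaining cells whose marked points are at distance between $r/2$ and $2r$. Sort them by direction into at most $D^n$ classes so that, within a class, all vectors $b'-b$ with $(b,b')\in Q\times Q'$ are within angle $11\gamma$ of each other. Call a class \emph{popular} if the sum of $\nu(Q)\nu(Q')$ over it is at least $\om^2r^{n/2}$. Delete the first members of the pairs in unpopular classes. This costs at most $\om$ per class.

Now use \eqref{miss} with $K=16D_2^6$, and with the corresponding $\eps$ put
\[
V(x,\theta)=\{a:\|a-x\|\le4r,\ |\angle(a-x,\theta)-\al|<\eps\}.
\]
Each popular class has a vector $\theta=b'-b$ with $\int\nu(V(x,\theta))\,d\nu(x)\le\om^4r^{n/2}$. For each remaining cell $Q$, let $Q_\theta\subset Q$ be a set of measure $\om\nu(Q)$ on which $x\cdot\theta$ is at least as large as anywhere on $Q\setminus Q_\theta$. Pick $x_{Q,\theta}\in Q_\theta$ at which $\nu(V(x,\theta))$ is at most its average over $Q_\theta$. Then $\sum_Q\nu(V(x_{Q,\theta},\theta))\le\om^2$. Delete all the sets $Q_\theta$, $V(x_{Q,\theta},\theta)$ and $B(x_{Q,\theta},\eps r)$. After decreasing $\eps=\eps(\al)$ if necessary, the balls cost at most $\om$ per class. In total we have removed at most $D^n\om\le2^{-n}$.

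Let $\eta=\eps^2/2$. Suppose that $a_0,\dots,a_l$ is an $\eta r$-chain in the rest, with $a_l$ its first point at distance at least $r$ from $a_0$. The cells $Q\ni a_0$ and $Q'\ni a_l$ form a pair in a popular class. Let $\theta$ be its vector and $x=x_{Q,\theta}$. The angle $\angle(a_j-x,\theta)$ is at least $90^\circ$ for $j=0$ and at most $11\gamma<\al$ for $j=l$, and it changes by at most $\eps$ in each step. So the chain meets $V(x,\theta)$, which is impossible. This proves the claim.

\emph{Step 3: comparing volumes.} Perform the deletions for all scales. The points of $G$ both of whose coordinates survive form a set $G'$ with $\nu^2(G')\ge1/2$. Let $U=S(G')\subset B_2$, and write $U(\rho)$ for its open $\rho$-neighborhood. Fix a power of two $D_3\ge3D_1/\eta$.

For a scale $\de\le1/D_3$, split $U$ into the classes of points joined by $\de$-chains. By \eqref{colip} and Step~2 with $r=D_3\de$, each class $U'$ lies in a ball of radius $2D_3\de$. So the Brunn--Minkowski inequality gives $|U'(\de/2)|\ge(1+\frac1{12D_3})^n|U'(\de/4)|$. The sets $U'(\de/2)$ are disjoint, hence $U$ satisfies the same inequality. Iterating down to $\de=2^{-m}$ we obtain
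\[
|U(\de/4)|\le C^n\Big(1+\frac1{12D_3}\Big)^{-n(m-\log_2D_3)}.
\]
By \eqref{colip}, the preimage in $G'$ of a set of diameter $\de$ has measure at most $D^n\de^n$. So $U$ contains at least $(D\de)^{-n}$ points at mutual distances at least $\de/2$, and $|U(\de/4)|\ge D^{-n}$. For large $m=m(\al)$ this is a contradiction.
\end{proof}

\section{Resonance forces small sumsets}\label{sec:sum}

In Sections~\ref{sec:sum}--\ref{sec:quiet} we have a parameter $K\ge2^n$, and $u\lap v$ means $u\le K^Cv$. If such an estimate is a hypothesis, the constants in the conclusion may depend on its exponent. \emph{Few} means $\lap1$, and a \emph{level} is a number $\ell$ with $1\le\ell\lap1$.

\begin{defin}
Let $[E]_\ell$ be the least number of balls of radius $1/\ell$ that cover $E$. The set $E$ is \emph{thin at level $\ell$} if $[E]_\ell\lap\ell^{n/2}$. A probability measure $\mu$ on $B_1$, or a random vector with this law, is \emph{spread up to $\la$} if $\mu(B(x,1/\ell))\lap\ell^{-n/2}$ for all $x$ and $1\le\ell\le\la$. We write $P^*=P+P-P-P$.
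\end{defin}

Rounding to the grid $\ell^{-1}\Z^n$ turns the covering numbers of sets and of their sums into cardinalities, up to factors $C^n$. So Theorem~\ref{additive}(i) applies to covering numbers: if $[E+P]_\ell\lap[P]_\ell$, then bounded sums of copies of $\pm E$ have covering number $\lap[P]_\ell$, and $E$ is covered by few translates of $P-P+B_{1/\ell}$.

\begin{lemma}\label{descent}
Let $\mu$ be a measure on $P$ spread up to $\la$, and let $P+P$ be thin at level $\la$. Then $\mu(B(x,1/\ell))\lap1/[P^*]_\ell$ for all $x$ and $1\le\ell\le\la$.
\end{lemma}

\begin{proof}
As $[P]_\la\gap\la^{n/2}$, the set $P+P^*$ is thin at level $\la$. Translate $P'=P\cap B(x,1/\ell)$ by the points of a maximal $5/\ell$-separated subset of $P^*$. This gives $[P^*]_\ell[P']_\la\lap\la^{n/2}$, while $\mu(P')\lap[P']_\la\la^{-n/2}$.
\end{proof}

For probability measures $\nu,\mu$ let $\beta(\nu,\mu)$ be the norm of the operator from $L^2(\mu)$ to $L^2(\nu)$ with kernel $e^{i\zeta\cdot z}$. We write $a\mu$ for the image of $\mu$ under $z\mapsto az$, and $\mu_r$ for the density of the convolution of $\mu$ with the uniform distribution on $B_r$. A probability density $f$ is \emph{dual to $\mu$ at level $\ell$} if $f\lap\ell^{-n/2}$ and $\beta(f,\mu_{1/\ell})\gap1$.

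\begin{lemma}\label{fourier}
Let $\mu$ be a measure on $P$ spread up to $\ell$, and let $g=\mu_{1/\ell}$.
\begin{itemize}
\item[(i)] If $\nu$ is a probability measure on $B_{2\ell}$, then $\beta(\nu,\mu)\le e^{5n}\beta(\nu_1,g)$.
\item[(ii)] If $f$ is dual to $\mu$ at level $\ell$, then $\|f\|_\infty\gap\ell^{-n/2}$, $\|g\|_\infty\gap\ell^{n/2}$, and
\[
\int|\hat g|^4\gap\ell^{n/2},\qquad\int_{P-P+B_{2/\ell}}|\hat f|^2\gap\ell^{-n/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\eta\in B_1$ and $w\in B_{1/\ell}$ we have $e^{i\zeta\cdot z}=e^{i(\zeta+\eta)\cdot(z+w)}e^{-iU\cdot V}$, where $U=(\eta,\zeta/\ell)$ and $V=(z+w,\ell w)$ satisfy $|U|^2,|V|^2\le5n$. Multiplying a kernel in the variables $(\zeta,\eta)$ and $(z,w)$ by $U\cdot V$ multiplies its norm by at most $5n$. Now expand the exponential.

(ii) We have $g\lap\ell^{n/2}$, and Plancherel's theorem gives $\beta(f,g)^2\le(2\pi)^n\|f\|_\infty\|g\|_\infty$. This proves the first two estimates. The sum of the fourth powers of the singular values of our operator is
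\[
\int|\hat g|^2(f*\tilde f)=\int|\hat f|^2(g*\tilde g),\qquad\text{where }\tilde f(x)=f(-x),
\]
and this is at least $\beta(f,g)^4\gap1$. Since $\|f*\tilde f\|_2^2\lap\ell^{-n/2}$ and $g*\tilde g\lap\ell^{n/2}$, the other two estimates follow.
\end{proof}

In the rest of this section and in Section~\ref{sec:quiet}, $D\ge2$ is a number with $D^n\le K$, and $\mu^1,\mu^2,\mu^3$ are measures on $B_1$ of mass at most $1$ such that
\begin{equation}\label{frost}
\mu^i(B(x,1/\ell))\le K\ell^{-n/2}
\end{equation}
up to the largest level under consideration. A \emph{box} is a product $\cB=X\times Y\times Z$ of Borel subsets of $B_1$. For a function $T(x,y,z)$ put
\[
\|T\|_\cB=\sup_{|f|,|g|,|h|\le1}\Big|\int_\cB T(x,y,z)f(x)g(y)h(z)\,d\mu^1d\mu^2d\mu^3\Big|.
\]
This can only decrease when we pass to a sub-box. For $\ba\in\R^3$ let
\[
e_\ba(x,y,z)=\exp i(a_1\,y\cdot z+a_2\,x\cdot z+a_3\,x\cdot y).
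\]
We call $\ba$ \emph{balanced of level $\ell$} if $\ell=\max|a_i|\le D\min|a_i|$. A \emph{piece of level $\ell$} in the $i$-th factor is a Borel set $P\subset B_1$ such that $\mu^i(P)\gap1$ and $P+P$ is thin at level $\ell$.

\begin{lemma}\label{pieces}
Let $\ba$ be balanced of level $\ell$, and let $\|e_\ba\|_{X\times Y\times Z}\gap1$.
\begin{itemize}
\item[(i)] Each of $X,Y,Z$ contains a piece of level $\ell$.
\item[(ii)] Suppose that $X,Y,Z$ are pieces of levels at least $\la$, and $\ell\ge\la$. Then for any two of them, $P$ and $P'$, there is $t\in[1/D,D]$ such that $P-P$ is covered by few translates of $t(P'-P')+B_{1/\la}$.
\end{itemize}
\end{lemma}

\begin{proof}
All three sets have measure $\gap1$. Let $x,y,z$ be independent and distributed according to the normalized restrictions of the measures. Let $\mu$ be the law of $z$ and $\nu$ that of $a_1y+a_2x$. Then $\beta(\nu,\mu)\gap1$, so $\nu_1$ is dual to $\mu$ at level $\ell$ by Lemma~\ref{fourier}(i). By symmetry it suffices to treat one case in each part.

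(i) Lemma~\ref{fourier}(ii) gives $\|\mu_{1/\ell}*\mu_{1/\ell}\|_2^2\gap\ell^{n/2}$. So independent copies of $z$ satisfy $\|z_1+z_2-z_3-z_4\|\le4/\ell$ with probability $\gap\ell^{-n/2}$. Any three of these points confine the fourth to $C^n$ grid cubes of side $1/\ell$. Hence, for large $C$, discarding the cubes of measure below $K^{-C}\ell^{-n/2}$ loses at most half of this probability. The remaining cubes are indexed by a set $E\subset\Z^n$ with $|E|\lap\ell^{n/2}$, and for some $w$ the equation $x_1+x_2=x_3+x_4+w$ has $\gap\ell^{3n/2}$ solutions in $E$. By the Cauchy--Schwarz inequality we may take $w=0$. In particular $|E|\gap\ell^{n/2}$, and Theorem~\ref{additive}(ii) provides a piece in $Z$.

(ii) By Lemma~\ref{fourier}(ii) some ball $B(\zeta,1)$ has $\nu$ measure $\gap\ell^{-n/2}$. For fixed $y$, the probability of $a_1y+a_2x\in B(\zeta,1)$ is $\lap\ell^{-n/2}$. So there is $Y'\subset Y$ of measure $\gap1$ with $a_1Y'\subset\zeta-a_2X+B_1$. By Lemma~\ref{descent}, $[Y-Y+Y']_\la\le[Y^*]_\la\lap[Y']_\la$. Thus $Y-Y$ is covered by few translates of $Y'-Y'+B_{1/\la}\subset|a_2/a_1|(X-X)+B_{3D/\la}$.
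\end{proof}

\section{Self-dual sets}\label{sec:dual}

\begin{defin}
A set $P\subset B_1$ is \emph{self-dual at level $\ell$} if $P+P$ is thin at level $\ell$ and $P$ carries a measure $\mu$, spread up to $\ell$, with $\beta(\ell\mu,\mu)\gap1$.
\end{defin}

The model example is $B_1\cap q^{-1}\Z^n$, at level $2\pi q^2$. The next two propositions say that self-duality can occur only at a sparse set of levels.

\begin{prop}\label{sparse}
Let $\mu$ be a measure on $P\subset B_1$ spread up to $\la$, and let $P+P$ be thin at level $\la$. Then $\cA=\{a\in[1,\la]:\beta(a\mu,\mu)\ge1/K\}$ can be covered by
\[
C\exp\Big(C\Big(\frac{\log K}n\Big)^{1/3}(\log\la)^{2/3}\Big)
\]
unit intervals.
\end{prop}

\begin{prop}\label{bounded}
Let $P_j$ be self-dual at level $\ell_j$ for $j=1,\dots,J$, where $\ell_{j+1}\ge\ell_j^2$ and $\ell_1\ge K^{C/n}$ with $C$ sufficiently large. Suppose that each $P_j\cap P_J$ carries a measure spread up to $\ell_J$. Then $J\le C(n^{-1}\log K)^2$.
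\end{prop}

We begin by showing that a self-dual set has essentially only one dual.

\begin{lemma}\label{unique}
Let $P$ be self-dual at level $\ell$, with the measure $\mu$. If $f$ is dual to $\mu$ at a level $\ell'\le\ell$, then $f$ gives mass $\gap1$ to a translate of $B_1-\ell P$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{fourier}(ii) and~\ref{descent}, $P^*$ is thin at level $\ell'$. Put $f_1=f$, $f_2=(\ell\mu)_1$, $v_1=\ell'^{-n/2}$, $v_2=\ell^{-n/2}$ and $F_i=|\hat f_i|^2$. Then $0\le\hat F_i\lap v_i$, so by Plancherel's theorem
\[
\|f_1*f_2\|_\infty\ge\|f_1*f_2\|_2^2\gap\int\hat F_1\hat F_2\gap\frac1{v_1v_2}\int(\hat F_1\hat F_2)^2\gap\frac{\|F_1*F_2\|_2^2}{v_1v_2}.
\]
By Lemma~\ref{fourier}, $F_1*F_2$ has integral $\gap v_1v_2$ over $P^*+B_{4/\ell'}$, a set of volume $\lap v_1$. Hence $\|F_1*F_2\|_2^2\gap v_1v_2^2$ and $\|f_1*f_2\|_\infty\gap v_2$. Since $f_2\lap v_2$ and $f_2$ vanishes outside $\ell P+B_1$, the lemma follows.
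\end{proof}

Let $X$ be a random vector with finite second moment, and $G$ an independent standard Gaussian vector. The \emph{profile} of $X$ is the matrix-valued function
\[
M_X(v)=\E\Cov(G\mid X+e^{-v}G)=e^{2v}\,\E\Cov(X\mid X+e^{-v}G).
\]
Matrices are compared as quadratic forms, and $|M|$ is the Hilbert--Schmidt norm; note that $|M|^2\le\tr M$ if $0\le M\le I$. Further conditioning decreases expected covariances. So for $Y$ independent of $X$ and $h\ge0$,
\begin{equation}\label{mono}
\begin{gathered}
0\le M_X\le M_{X+Y}\le I,\\
M_{e^{-h}X}(v)=M_X(v-h),\qquad M_X(v+h)\le e^{2h}M_X(v).
\end{gathered}
\end{equation}
We need two standard identities (see \cite{gsv}). The Fisher information matrix of $X+e^{-v}G$ is $e^{2v}(I-M_X(v))$, and the mutual information $H_X(v)$ between $X$ and $X+e^{-v}G$ has derivative $\tr M_X(v)$.

\begin{lemma}\label{profile}
Let $P+P$ be thin at level $\ell=e^L$, let $X\in P$ be spread up to $\ell$, and let $M=M_X$.
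\begin{itemize}
\item[(i)] If $Y$ is independent of $X$, and with probability at least $1-1/K$ the sum $X+Y$ lies in a set that is thin at level $\ell$, then
\[
\int_0^L\tr M_{X+Y}\le\frac{nL}2+C\log K,\qquad\int_0^L\tr(M_{X+Y}-M)\le C\log K.
\]
\item[(ii)] $\int_0^L\tr(M-M^2)\le C\log K$.
\item[(iii)] Put $\Delta(h)=\big(\int_0^{L-h}|M(v+h)-M(v)|^2dv\big)^{1/2}$, and $\Delta(h)=0$ for $h\geq L$. Then $\Delta$ is subadditive, and $\Delta(h)^2\le C\log K$ if $0\le h\le1$ or if $P+e^{-h}P$ is thin at level $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose a random vector lies in a set $E$. Conditioning on a ball of a cover and using the capacity of the Gaussian channel, we see that $H(v)\le\log[E]_{e^v}+n$. For $0\le v\le L$ the density of $X+e^{-v}G$ is $\lap e^{nv/2}$, so $H_X(v)\ge nv/2-C\log K$. As $H_X(0)\le n$, we get
\begin{equation}\label{lower}
\int_0^v\tr M\ge nv/2-C\log K\qquad(0\le v\le L).
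\end{equation}
Conditioning on whether $X+Y$ lies in the thin set changes $H_{X+Y}$ by at most $\log2$. The exceptional event contributes at most $nL/K\le Cn$ to $H_{X+Y}(L)-H_{X+Y}(0)$. This proves the first estimate, and \eqref{lower} gives the second.

(ii) We use the Hermite expansion argument known from the entropic central limit theorem \cite{barron}. Let $X'$ be an independent copy of $X$, let $r=e^{-v}$, and write $G=(G_1+G_2)/\sqrt2$ with independent standard Gaussians. Put
\begin{gather*}
W=\E(G\mid X+X'+rG),\quad W_1=\E(G\mid X+rG),\quad W_2=\E(G\mid X'+rG),\\
W_3=\E(G\mid X+rG_1/\sqrt2,\ X'+rG_2/\sqrt2).
\end{gather*}
The conditional expectation of each $W_i$ given $X+X'+rG$ is $W$. Therefore
\[
\de(v):=\sum_{i=1}^3\E|W_i-W|^2=\tr\big(3M_{X+X'}(v)-2M(v)-M(v+\log\sqrt2)\big),
\]
and $\int_0^L\de\le C\log K$ by (i).

Let $\varphi(G)=\E(W_1\mid G)$. Given $G$, the vectors $W_1,W_2$ are independent and identically distributed, so $\E|W_1-\varphi(G)|^2=\frac12\E|W_1-W_2|^2\le\de$. Conditioning $W_1-W_3$ on $(G_1,G_2)$ shows that $\varphi(G)$ is within mean square distance $2\de$ of a sum $\varphi_1(G_1)+\varphi_2(G_2)$. Projection onto such sums retains the fraction $2^{1-k}$ of the squared norm of the Hermite component of $\varphi$ of degree $k\ge1$. So the components of degree at least $2$ have total squared norm at most $4\de$. The constant component vanishes, and the linear one is $(I-M)G$, because $\E W_1G^T=\E W_1W_1^T=I-M$. Hence
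\[
\tr(M-M^2)=\E|W_1-(I-M)G|^2\le5\de.
\]

(iii) Subadditivity is the triangle inequality. For $h\le1$ write $M=M(v)$ and $M'=M(v+h)$. By \eqref{mono},
\[
|M-M'|^2\le\tr(M-M')+2\tr M'(I-M)\le\tr(M-M')+2e^2\tr(M-M^2).
\]
The first term integrates to at most $n$, and (ii) handles the second.

If $P+e^{-h}P$ is thin, let $\widetilde M=M_{X+e^{-h}X'}$. Then $\widetilde M(v)$ dominates both $M(v)$ and $M(v-h)$. By (i) and \eqref{lower},
\[
\int_h^L\tr\widetilde M\le\frac{n(L-h)}2+C\log K\le\int_h^L\tr M(v-h)\,dv+C\log K.
\]
So both $\widetilde M(v)-M(v)$ and $\widetilde M(v)-M(v-h)$ have integrated trace at most $C\log K$ on $[h,L]$.
\end{proof}

Thus the profile is close to a slowly varying orthogonal projection. We now show that for a self-dual set the projections at $v$ and $L-v$ are nearly complementary, and hence far apart.

\begin{lemma}\label{reflect}
Let $P$ be self-dual at level $\ell=e^L$, and let $M$ be the profile of any $X\in P$ spread up to $\ell$. Then for every interval $\mathcal I\subset[0,L]$
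\[
n|\mathcal I|\le C\log K+\frac C{|\mathcal I|}\int_{\mathcal I}\int_{L-\mathcal I}|M(v)-M(v')|^2\,dv'\,dv.
\]
\end{lemma}

\begin{proof}
Take $\mu$ from the definition of self-duality, and put $g=\mu_{1/\ell}$ and $\psi=g*g/\|g*g\|_2$. Let $Q$ and $\Pi$ have densities $|\psi|^2$ and $(2\pi)^{-n}|\hat\psi|^2$. Both have finite second moment. We first prove that
\begin{equation}\label{uncertainty}
M_Q(v)+M_{2\Pi}(-v)\ge I.
\end{equation}
Let $r=e^{-v}$, let $\gamma_r$ be the density of $rG$, and put $\psi_y(z)=\psi(z)\gamma_r(z-y)^{1/2}$. Then $|\psi_y(z)|^2$ is the joint density of $(Q,Q+rG)$ at $(z,y)$, while $(2\pi)^{-n}\int|\hat\psi_y|^2dy$ is the density of $\Pi+G/(2r)$. As in Stam \cite{stam}, for every unit vector $e$ and every point $z_0$,
\[
(2\pi)^{-n}\int\frac{(\partial_e|\hat\psi_y|^2)^2}{|\hat\psi_y|^2}\le4\int((z-z_0)\cdot e)^2|\psi_y(z)|^2dz,
\]
by Plancherel's theorem. Take $z_0=\E(Q\mid Q+rG=y)$ and integrate in $y$. By the convexity of Fisher information, the Fisher matrix of $\Pi+G/(2r)$ is at most $4r^2M_Q(v)$. This is \eqref{uncertainty}.

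Next, let $E$ be any set containing $\Pi$ with probability at least $1/K$, and let $f$ be the density of $\Pi$ conditioned on $E$. We have $\int|\hat g|^2\lap\ell^{n/2}\lap\int_E|\hat g|^4$ by Lemma~\ref{fourier}. So $f\lap\ell^{-n/2}$, and by the Cauchy--Schwarz inequality
\[
\beta(f,g)^2\ge\int|\hat g|^2f=\frac{\int_E|\hat g|^6}{\int_E|\hat g|^4}\ge\frac{\int_E|\hat g|^4}{\int|\hat g|^2}\gap1.
\]
Thus Lemma~\ref{unique} applies to $f$. Removing translates one after another, we conclude that $\Pi$ lies in few translates of $B_1-\ell P$ with probability at least $1-1/K$.

Take $X,Q,\Pi$ independent. Since $Q\in P+P+B_{2/\ell}$, Lemma~\ref{profile}(i) applies to $Y=Q+2\Pi/\ell$. By \eqref{mono} and \eqref{uncertainty}, the matrix $M_{X+Y}(v)+M_{X+Y}(L-v)-I$ is non-negative, and its trace has integral at most $C\log K$. It follows that
\[
\int_0^L|M(v)+M(L-v)-I|^2dv\le C\log K.
\]
Combining this with Lemma~\ref{profile}(ii) and the identity $n=|2M-I|^2+4\tr(M-M^2)$, we get $n|\mathcal I|\le C\log K+2\int_{\mathcal I}|M(v)-M(L-v)|^2dv$. Comparing $M$ with its averages over $\mathcal I$ and $L-\mathcal I$ completes the proof.
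\end{proof}

\begin{proof}[Proof of Proposition~\ref{sparse}]
The set $\cA$ is compact, and we may assume it is not empty. Let $\ell=e^L=\max\cA$. For $a\in\cA$ the density $(a\mu)_1$ is dual to $\mu$ at level $a$. By Lemmas~\ref{fourier}(ii) and~\ref{descent}, $P$ is self-dual at level $\ell$.

For $a\in\cA$, Lemma~\ref{unique} gives $P'\subset P$ with $\mu(P')\gap1$ such that $aP'$ lies in a translate of $B_2-\ell P$. Since $P$ is covered by few translates of $P'-P'+B_{1/\ell}$, the set $(a/\ell)P$ is covered by few translates of $P-P+B_{1/\ell}$. So $P+\frac{a-a'}\ell P$ is thin at level $\ell$ for all $a,a'\in\cA$. Let
\[
\cV=\big\{\lceil\log(\ell/(a-a'))\rceil:a,a'\in\cA,\ a-a'\ge1\big\}.
\]
By Lemma~\ref{profile}(iii) for the profile $M$ of $\mu$, we have $\Delta\le\varrho:=C\sqrt{\log K}$ on $\cV\cup[0,1]$. Cutting the convex hull of a closed subset of $\cA$ into thirds either increases the element of $\cV$ that belongs to its diameter or makes the diameter less than $1$. Hence $\cA$ is covered by $3^{|\cV|}$ unit intervals.

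Suppose that $|\cV|>4m$ for a positive integer $m$. The $m$-th smallest element $h_1$ of $\cV$ is at most $L-3m$. On $[0,L-m]$ consider the pseudometric
\[
d(h,h')=\Big(\int_0^m|M(v+h)-M(v+h')|^2dv\Big)^{1/2}\le\Delta(|h-h'|).
\]
The $d$-ball of radius $\varrho$ about any integer in $[h_1,L-m]$ contains at least $m$ integers, so at most $(L+1)/m$ such balls can be disjoint. Numbers differing by at most $1$ are at $d$-distance at most $\varrho$. Therefore $[h_1,L-m]$ has $d$-diameter at most $C\varrho L/m$. As $d(0,h_1)\le\varrho$, we get $d(0,h)\le C\varrho L/m$ for all $h\in[L-3m,L-m]$.

Square this, integrate in $h$, and apply Lemma~\ref{reflect} with $\mathcal I=[m/2,m]$. We obtain $nm\le C(L/m)^2\log K$. Thus $|\cV|\le4+C(n^{-1}\log K)^{1/3}L^{2/3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Let $L_j=\log\ell_j$, take independent $X_j\in P_j\cap P_J$ spread up to $\ell_J$, and put $M=M_{X_J}$. For $j<J$, comparing both profiles with that of $X_j+X_J$ gives $\int_0^{L_J}|M_{X_j}-M|^2\le C\log K$. Let $m=C'n^{-1}\log K$ with $C'$ large. The intervals $\mathcal I_j=[L_j/2-m,L_j/2]$ are disjoint, and Lemma~\ref{reflect} for $X_j\in P_j$ yields
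\[
\int_{\mathcal I_j}\int_{L_j-\mathcal I_j}|M(v)-M(v')|^2\,dv'\,dv\ge nm^2/C.
\]
The sum of these integrals is at most $\int_0^{2m}\Delta(h)^2dh\le Cm^3\log K$. So $J\le Cm^2$.
\end{proof}

\section{Removing resonant frequencies}\label{sec:quiet}

We return to the setting of \eqref{frost}. A box $\cB$ is \emph{quiet at $\ba$} if $\|e_\ba\|_\cB\le1/K$. It is \emph{quiet in an interval} if it is quiet at every balanced $\ba$ whose level lies in that interval. The first proposition below will start an induction, and the second will provide its step.

\begin{prop}\label{start}
Let $[\la_j,\la_j']$, $j=1,\dots,J$, be intervals of levels with $\la_{j+1}\ge\la_j'^{\,4}$. Suppose that $\la_1\ge K^{C/n}$ and $J>C(n^{-1}\log K)^2$, with $C$ sufficiently large. Then there are sets $X_j$ such that $X_j\times B_1\times B_1$ is quiet in $[\la_j,\la_j']$ and $\mu^1(B_1\setminus\bigcup X_j)\le1/K$.
\end{prop}

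\begin{proof}
Suppose that a box is not quiet at a balanced $\ba$ of level $\ell$. Using Lemma~\ref{pieces}(i), remove pieces from each factor in turn until the remainder contributes at most $1/(4K)$ to the norm of $e_\ba$. There are few pieces, so three of them satisfy $\|e_\ba\|_{X\times Y\times Z}\gap1$. By Lemma~\ref{pieces}(ii) there is $t\in[1/D,D]$ such that $P=D^{-1}(X\cup t^{-1}Z)$ has $P+P$ thin at level $\ell$. Fixing $y$ shows that the kernel $e^{ia_2x\cdot z}$ has norm $\gap1$ on $X\times Z$. So $P$, with the average of the two rescaled normalized measures, is self-dual at the level $D^2t|a_2|\in[\ell,D^3\ell]$.

Removing such sets $X$ repeatedly, for each $j$ we split $B_1$ into a set $X_j$ with the required quietness and few sets $X$, each with $D^{-1}X$ contained in a set that is self-dual at a level in $[\la_j,D^3\la_j']$. Suppose that the complement of $\bigcup X_j$ has measure greater than $1/K$. Then it meets one of the sets $X$ belonging to $j=J$ in measure $\gap1$. This set in turn meets one of the sets belonging to each other $j$ in measure $\gap1$. This contradicts Proposition~\ref{bounded}.
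\end{proof}

\begin{prop}\label{structure}
There is an absolute $\kappa\in(0,1/100)$ with the following property. Let $N^{10^6}\le K\le N^{\kappa n}$, let \eqref{frost} hold up to level $N^{40}$, and let $|T|\le1$. Then every box $\cB$ has a sub-box $\cB'$ with
\[
\|T\|_{\cB'}\ge K^{-1/1000}\|T\|_\cB^{3/2}
\]
such that for some $\la\in[N^{10},N^{40}]$:
\begin{itemize}
\item[(i)] $\cB'$ is quiet in $(\la,N^{40}]$;
\item[(ii)] if $\la>N^{10}$, then there is a union $\cA$ of at most $N^{1/10}$ unit intervals such that $\cB'$ is quiet at every $\ba$, balanced or not, with $|a_1|,|a_2|\le\la$ and $(a_1,a_2)\notin\cA\times\cA$.
\end{itemize}
\end{prop}

\begin{proof}
We choose a large integer $q$, then a large integer $R$, and then $\kappa$. The constants $C$ do not depend on them. Note that $K\ge N\ge2^{1/\kappa}$. Divide $[N^{10},N^{40}]$ into $q$ intervals $[\la^-,\la]$ with $\la/\la^-=N^{30/q}$. We treat these from the top down, each time passing to a sub-box. Here is one round, with $\cB$ the current box.

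By Lemma~\ref{pieces}(i) we can split $\cB$ into three boxes that are quiet in $[\la^-,\la]$ and a box whose factors are disjoint unions of at most $p\le K^C$ pieces, with levels in this interval. Call a triple of pieces \emph{resonant} if, for some balanced $\ba$ with level in $[\la^-,\la]$, the norm of $e_\ba$ on their product exceeds $1/K$ times the measure of the product. A box made of pieces and containing no resonant triple is quiet in $[\la^-,\la]$. Form a bipartite graph by joining the first member of each resonant triple to the other two.

We use the standard ball-growing decomposition (see \cite{ls}). Call two pieces of the first factor adjacent if they have a common neighbor. Around any one of them there is a ball of radius $j<R$ such that the ball of radius $j+1$ is at most $p^{1/R}$ times as large. Keep the smaller ball, set aside the rest of the larger one, and repeat in the graph induced on the remaining pieces. The kept pieces form a class containing at least a fraction $p^{-1/R}$ of all of them. Now start again with those set aside. In this way we split the first factor into at most $1+p^{1/R}\log p\le K^{C/R}$ classes. When the first factor is restricted to one class, all components of the bipartite graph have radius at most $2R$.

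Fix a class, and write $\bar x$ for the component of the piece containing $x$. Attach independent random signs $\epsilon,\epsilon'$ to the components. Then
\[
1=2\,\E\,\mathbf 1_{\epsilon(\bar x)\ne\epsilon(\bar y)}+2\,\E\,\epsilon'(\bar x)\epsilon'(\bar y)\mathbf 1_{\epsilon(\bar x)\ne\epsilon(\bar z)}+\mathbf 1_{\bar x=\bar y=\bar z}.
\]
Each of the first two indicators describes a union of two boxes without resonant triples. The last describes the union of the boxes $\cB_j$ spanned by the components. These have disjoint factors, so H\"older's inequality gives $\sum_j\|T\|_{\cB_j}^{1/3}\le1$, and hence $\sum_j\|T\|_{\cB_j}\le\max_j\|T\|_{\cB_j}^{2/3}$. Thus at least one of the following holds:
\begin{itemize}
\item[(a)] on some sub-box quiet in $[\la^-,\la]$, the norm of $T$ is at least $K^{-C/R}\|T\|_\cB$;
\item[(b)] on the box of some component, the norm of $T$ is at least $K^{-C/R}\|T\|_\cB^{3/2}$.
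\end{itemize}
In case (a) we go on to the next round. If this happens $q$ times, we are done with $\la=N^{10}$.

In case (b) we stop. Let $P_0$ be a central piece of the component. Apply Lemma~\ref{pieces}(ii) at level $\la^-$ along paths from $P_0$, and put $t_0=D^{-2R}$. For each piece $P'$ of the component we get $t\in[D^{-4R},1]$ such that $tP'$ is covered by $K^{CR}$ translates of $t_0(P_0-P_0)+B_{1/\la^-}$. We may round $t$ to one of at most $N^{40}$ values in the same interval. At the cost of a factor $N^{120}$ in the norm of $T$, pass to a sub-box $\cB'=X\times Y\times Z$ made of pieces, on whose factors $t$ takes constant values $t_1,t_2,t_3$. The total loss $K^{Cq/R}N^{120}$ is at most $K^{1/1000}$ for large $R$, and (i) holds.

Let $P=t_1X\cup t_2Y\cup t_3Z$, and let $\mu$ be the average of the three rescaled normalized measures. Then $[P+P]_{\la^-}\le K^{CR}[P_0^*]_{\la^-}\le K^{CR}\la^{n/2}$. So Proposition~\ref{sparse} applies at the level $D^{8R}\la\le N^{41}$, with $K^{CR}N^{30n/q}$ in place of $K$. It provides at most $CN^{C(R\kappa+1/q)^{1/3}}$ unit intervals. Fixing one of the variables we see that
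\[
\|e_\ba\|_{\cB'}\le3\min\Big\{\beta\Big(\frac{|a_1|}{t_2t_3}\mu,\mu\Big),\ \beta\Big(\frac{|a_2|}{t_1t_3}\mu,\mu\Big)\Big\}.
\]
Add $[0,1]$ to the intervals and multiply them by $\pm t_2t_3$ and $\pm t_1t_3$. This gives (ii) if $q$ is large and $\kappa$ is small.
\end{proof}

\section{From nearby angles to the given angle}\label{sec:exact}

In this section we prove Theorem~\ref{exact}. If the angle $\al$ does not occur, then all derivatives of the distribution of the angle vanish at $\al$. We find a derivative that is not small at a coarse resolution, and follow it to arbitrarily fine resolutions.

Put
\begin{gather*}
W_1=\|z-x\|^2,\qquad W_2=\|y-\tau x\|^2,\qquad W_3=\tfrac1n(z-x)\cdot(y-\tau x),\\
F=W_3-\Phi(W_1,W_2),\qquad\Phi(w_1,w_2)=\cos\al\,\sqrt{w_1w_2}.
\end{gather*}
Let $\rho_0=(2K_1)^{-4}$ and $c\le1/4$. The triples with $\min(W_1,W_2)\le\rho_0^2$ have measure at most $2(2K_1)^{-n}$. So the triples with
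\begin{equation}\label{near}
(W_1,W_2)\in[\rho_0^2,4]^2,\qquad|F|\le4\eps
\end{equation}
have measure at least $K_1^{-n}/2$. It suffices to find a zero of $F$ in the support with $(W_1,W_2)\in\mathcal U:=[\rho_0^2/2,5]^2$.

Up to unimodular factors depending on only one of $x,y,z$, the function $e^{in\xi\cdot W}$ equals $e_{\ba(\xi)}$, where
\[
\ba(\xi)=(\xi_3,\ -2\xi_1-\tau\xi_3,\ -\xi_3-2\tau\xi_2).
\]
For $p\in\mathcal U$ define the cone
\[
\Gamma(p,\de)=\{\xi\in\R^3:\xi_3\neq0,\ |\xi_i/\xi_3+\partial_i\Phi(p)|\le\de\text{ for }i=1,2\}.
\]
Since $\cos\al\ne0$, both $\partial_1\Phi$ and $\partial_1^2\Phi$ are bounded away from zero on $\mathcal U$. We fix $D=D(\al,K_1)$ larger than all constants below that arise from bounds for $\Phi$ near $\mathcal U$. In particular, if $\tau,\de\le1/D$ and $\xi\in\Gamma(p,\de)$, then $\ba(\xi)$ is balanced, of level between $|\xi_3|$ and $D|\xi_3|$.

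\begin{defin}
A \emph{$(\rho_1,\rho_2)$-window at $p$} is an $n$ times continuously differentiable function $\chi$ on $\R^2$, supported in $\{|w_i-p_i|\le\rho_i,\ i=1,2\}$, with $|\partial_i^j\chi|\le(n/\rho_i)^j$ for $0\le j\le n$. If $\rho_1=\rho_2=\rho$, we call it a \emph{$\rho$-window}. We also write $\chi$ for $\chi(W_1,W_2)$.
\end{defin}

We use the usual cutoff functions with $n$ controlled derivatives \cite[Section 1.3]{hormander}. Let $\phi$ be the convolution of $\mathbf 1_{[-1/2,1/2]}$ with $n+1$ copies of the uniform density on a centered interval of length $1/(n+1)$. Then $\phi\ge0$ is supported in $[-1,1]$, its integer translates sum to $1$, and $|\phi^{(j)}|\le(2n+2)^j$ for $j\le n$. Multiplying a window by $\phi((w_i-t)/\rho)$, where $\rho\le\rho_i$, gives $C^n$ times a window with $\rho_i$ replaced by $\rho$. We refer to the use of this partition of unity as \emph{shrinking} the window.

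\begin{lemma}\label{local}
Let $\chi$ be a $(\rho_1,\rho_2)$-window at $p\in\mathcal U$, with $\rho=\max\rho_i\le1/D$. Let $\sigma,\eta\in\R$, $H\ge1$ and $\Omega_i=1/\rho_i+|\sigma|\rho$. Then for every box $\cB$
\[
\|\chi e^{in(\sigma F+\eta W_1)}\|_\cB\le D^n\Omega_1\Omega_2\big(H^{2-n}+\sup\|e_{\ba(\xi)}\|_\cB\big),
\]
where the supremum is over all $\xi$ with
\[
\xi_3=\sigma,\qquad|\xi_1+\sigma\partial_1\Phi(p)-\eta|\le H\Omega_1,\qquad|\xi_2+\sigma\partial_2\Phi(p)|\le H\Omega_2.
\]
\end{lemma}

\begin{proof}
Let $\Psi$ be $\Phi$ minus its first order Taylor polynomial at $p$. On a complex disc of radius $1/\Omega_i$ in the variable $w_i$, centered in the support of $\chi$, we have $\partial_i\Psi=O(\rho)$, and so $\operatorname{Im}\sigma\Psi=O(1)$. By Cauchy's estimates and the Leibniz rule, $G=\chi e^{-in\sigma\Psi}$ satisfies $|\partial_i^nG|\le e^{O(n)}(n\Omega_i)^n$. Hence
\[
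|\hat G(n\zeta)|\le e^{O(n)}\max(1,|\zeta_1|/\Omega_1,|\zeta_2|/\Omega_2)^{-n},
\]
with constants depending only on $\Phi$ and $\mathcal U$. Now apply Fourier inversion to $G$.
\end{proof}

We note one special case, for $N\ge4$:
\begin{equation}\label{cone}
\begin{gathered}
\text{if }\rho_1=\rho_2=N^{-2},\ H=N^{1/10},\ \eta=0\text{ and }|\sigma|\ge N^4,\\
\text{then all the above }\xi\text{ lie in }\Gamma(p,1/N).
\end{gathered}
\end{equation}

Let $\gamma>0$ be a sufficiently small absolute constant. For an integer $k\ge0$ put
\[
\theta_\la=\int_{-\la}^\la\sigma^ke^{in\sigma F}d\sigma.
\]

\begin{defin}
We say that \emph{$\mathcal S_k(N,\om)$ holds at $p\in\mathcal U$} if $N\geq1$,
\begin{equation}\label{admissible}
\om^{-9}\le N^{\kappa n},\qquad\Theta:=D^nN^{k+1+cn}\le\om^{-\gamma},
\end{equation}
and there are a box $\cB$ and an $N^{-2}$-window $\chi$ at $p$ such that
\begin{gather}
\|\chi\theta_{N^{12}}\|_\cB\ge\om,\label{large}\\
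\|e_{\ba(\xi)}\|_\cB\le\om^3\quad\text{for }\xi\in\Gamma(p,1/N),\ N^4\le|\xi_3|\le N^{12}.\label{memory}
\end{gather}
\end{defin}

By \eqref{admissible} we have $D\le N^{\kappa}$, and any factor $\Theta^C$ is at most $\om^{-1/100}$ when $\gamma$ is small enough.

\begin{lemma}\label{step}
Let $\tau\le1/D$. Suppose that $\mathcal S_k(N,\om)$ holds at a point $p$ whose $10N^{-2}$-neighborhood lies in $\mathcal U$. Then $\mathcal S_k(N^3,\om^3)$ holds at some point of this neighborhood.
\end{lemma}

\begin{proof}
Condition \eqref{admissible} is clearly inherited. Put $K=\om^{-9}$ and $H=N^{1/10}$, so that $H^{2-n}\le\om^9$. By \eqref{admissible}, Proposition~\ref{structure} applies to $T=\Theta^{-13}\chi\theta_{N^{12}}$. It gives $\la$ and $\cB'\subset\cB$ with $\|\chi\theta_{N^{12}}\|_{\cB'}\ge\om^{1.6}$.

\emph{Claim.} There is an $N^{-3}$-window $\chi'$ at a point $p'$, with $|p_i'-p_i|\le2N^{-2}$, such that $\|\chi'\theta_{N^{12}}\|_{\cB'}\ge\om^2$ and $\cB'$ is quiet at $\ba(\xi)$ whenever $\xi\in\Gamma(p',HN^{-3})$ and $N^{12}\le|\xi_3|\le N^{36}$.

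First we show that the claim implies the lemma. Shrink $\chi'$ to an $N^{-6}$-window $\chi''$ at a point $p''$, losing a factor $\Theta^C$. Since $\Gamma(p'',N^{-3})\subset\Gamma(p',HN^{-3})$, we have \eqref{memory} for $(N^3,\om^3)$. By Lemma~\ref{local} and \eqref{cone}, with $N^3$ in place of $N$,
\[
\|\chi''(\theta_{N^{36}}-\theta_{N^{12}})\|_{\cB'}\le\Theta^C\om^9.
\]
This gives \eqref{large} for $(N^3,\om^3)$.

If $\la=N^{10}$, the claim follows by shrinking $\chi$. Otherwise take $\cA$ from Proposition~\ref{structure}(ii). The set
\[
\Xi=\{(\xi_1,\xi_3):\xi_3\in\cA,\ -2\xi_1-\tau\xi_3\in\cA\}
\]
is covered by $CH^2$ unit squares. Shrink $\chi$ to an $(N^{-2},N^{-3})$-window $\chi_1$ at a point $\bar p=(p_1,p_2')$, and choose $f,g,h$ bounded by $1$ so that the complex measure
\[
d\varpi=\chi_1\theta_{N^{12}}f(x)g(y)h(z)\mathbf 1_{\cB'}\,d\mu^1d\mu^2d\mu^3
\]
satisfies $|\int d\varpi|\ge\om^{1.7}$. Define
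\[
u(t)=\int\phi\big(N^3(W_1-t)\big)\,d\varpi.
\]
This function is supported in $|t-p_1|\le2N^{-2}$, and $\|u\|_2\ge|\int u|\ge N^{-3}\om^{1.7}$.

Let $E$ be the set of those $t$ in this interval for which
\[
|\xi_1/\xi_3+\partial_1\Phi(t,p_2')|\le HN^{-3}\quad\text{for some }(\xi_1,\xi_3)\in\Xi\text{ with }|\xi_3|\ge N^{12}.
\]
On a unit square that contributes to $E$, the ratio $\xi_1/\xi_3$ varies by $O(N^{-12})$. Since $\partial_1^2\Phi$ is bounded away from zero, $|E|\le DH^3N^{-3}$. Let $\Sigma$ be the $2H^3N^2$-neighborhood of $\{\xi_1+\xi_3\partial_1\Phi(\bar p):(\xi_1,\xi_3)\in\Xi\}$. Then $|\Sigma|\le DH^5N^2$, and so $|E||\Sigma|\le1$.

We now estimate $\hat u$ outside $n\Sigma$. With the convention $\hat u(\zeta)=\int u(t)e^{i\zeta t}dt$,
\[
|\hat u(n\eta)|\le|\hat\phi(n\eta N^{-3})|\int_{-N^{12}}^{N^{12}}|\sigma|^k\,\|\chi_1e^{in(\sigma F+\eta W_1)}\|_{\cB'}\,d\sigma.
\]
The first factor is at most $\min\{1,2(CN^3/|\eta|)^n\}$, so the range $|\eta|>HN^3$ contributes at most $\Theta^C\om^9$ to the $L^2$ norm. For $|\eta|\le HN^3$ and $\eta\notin\Sigma$ we apply Lemma~\ref{local}, distinguishing two cases.

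If $|\sigma|\le H^2N^4$, then $H\Omega_1\le2H^3N^2$. So the frequencies in that lemma have $(\xi_1,\xi_3)\notin\Xi$, and the first two coordinates of $\ba(\xi)$ are at most $N^{10}$ in modulus. Thus $\cB'$ is quiet at $\ba(\xi)$.

If $H^2N^4<|\sigma|\le N^{12}$, then the frequencies satisfy
\[
|\xi_i/\sigma+\partial_i\Phi(p)|\le\frac{2HN^3}{|\sigma|}+(H+D)N^{-2}\le\frac1N\qquad(i=1,2),
\]
and \eqref{memory} applies.

Altogether $\|\hat u\|_{L^2(\R\setminus n\Sigma)}\le\Theta^C\om^3$. As $|E||n\Sigma|\le n$, Theorem~\ref{naz} gives
\[
N^{-3}\om^{1.7}\le C^n\big(\|u\|_{L^2(\R\setminus E)}+\Theta^C\om^3\big).
\]
Hence $|u(t)|\ge\om^{1.8}$ for some $t\notin E$. Put $p'=(t,p_2')$ and $\chi'=C^{-n}\chi_1\phi(N^3(w_1-t))$. Then $\|\chi'\theta_{N^{12}}\|_{\cB'}\ge\om^2$. If $\xi$ is as in the claim, then $\ba(\xi)$ is balanced, of level at most $N^{40}$, and $(\xi_1,\xi_3)\notin\Xi$ because $t\notin E$. So $\cB'$ is quiet at $\ba(\xi)$, by part (i) or (ii) of Proposition~\ref{structure} according to whether the level exceeds $\la$.
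\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
We first start the induction. Let
\[
K_0=(DK_1)^{2/\gamma},\qquad\om=K_0^{-n},\qquad K=\om^{-3},\qquad b=14+4/\gamma.
\]
Choose $J$ and $N_1\ge K_0^{9/\kappa}$ large in terms of $K_0$, and let $N_{j+1}=N_j^b$. Put $\eps=N_J^{-b}/4$, and choose $c$ with $N_J^{bc}\le2$. The numbers $J,N_j,\eps,c$ do not depend on $n$, which we take large in terms of them.

Apply Proposition~\ref{start} to the intervals $[N_j^4,N_j^b]$. For some $j$, the box $\cB=X_j\times B_1\times B_1$ contains triples satisfying \eqref{near} of measure at least $K_1^{-n}/(4J)$. Write $N=N_j$. By a partition of unity there is a non-negative $N^{-2}$-window $\chi$, at a point $p$ within $2N^{-2}$ of $[\rho_0^2,4]^2$, such that
\[
\int_\cB\chi\mathbf 1_{|F|\le4\eps}\ge(CK_1)^{-n}.
\]
Here and below integrals over $\cB$ are taken with respect to $\mu^1\times\mu^2\times\mu^3$. Since $\cB$ is quiet in $[N^4,N^b]$, condition \eqref{memory} holds. By Lemma~\ref{local} and \eqref{cone}, the function $\Lambda(\sigma)=\int_\cB\chi e^{in\sigma F}$ satisfies $|\Lambda(\sigma)|\le\om^2$ for $N^{12}\le|\sigma|\le N^{b-1}$.

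Let $\de=N^{2-b}\ge4\eps$ and $G(\sigma)=\de\sqrt{n/4\pi}\,e^{-n\de^2\sigma^2/4}$. Then
\[
\int G\Lambda=\int_\cB\chi e^{-nF^2/\de^2}\ge(CK_1)^{-n}.
\]
The integral of $G$ over $|\sigma|>N^{b-1}$ is at most $2e^{-nN^2/4}\le\om^2$. Therefore
\begin{equation}\label{gauss}
\Big|\int_{-N^{12}}^{N^{12}}G\Lambda\Big|\ge\om^{1/2}.
\end{equation}
Let $m_k=\int_{-N^{12}}^{N^{12}}\sigma^k\Lambda(\sigma)\,d\sigma$. Expanding $G$ in a power series bounds the left side of \eqref{gauss} by
\[
\sqrt n\sum_{l\ge0}\frac{n^l}{l!}\,\de^{2l}|m_{2l}|.
\]
Define $k_0$ by $N^{k_0}=\om^{-\gamma/4}$. For $k>k_0$ we have $\de^k|m_k|\le2N^{12}N^{(14-b)k}\le2N^{12}\om$. If $|m_k|<\om$ held for all $k\le k_0$, the sum would be at most $C^n\om$, contradicting \eqref{gauss}. So \eqref{large} holds for some $k\le k_0$. Our choice of constants gives \eqref{admissible} for this $k$. Hence $\mathcal S_k(N,\om)$ holds at $p$.

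Now keep $n$ and $k$ fixed and iterate Lemma~\ref{step}. The total displacement of the center is at most $CN_1^{-2}$, so all windows are supported in $\mathcal U$. Thus $\mathcal S_k(N,\om)$ holds for pairs $(N,\om)$ with $N$ arbitrarily large. Fix a smooth function $0\le\psi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, and put
\[
\tilde\theta=\int\sigma^k\psi(\sigma/N^{12})e^{in\sigma F}d\sigma.
\]
By Lemma~\ref{local}, \eqref{cone} and \eqref{memory}, the corresponding box and window satisfy $\|\chi(\tilde\theta-\theta_{N^{12}})\|_\cB\le\Theta^C\om^3$. So
\[
\|\chi\tilde\theta\|_\cB\ge\om/2\ge N^{-n}/2.
\]

Suppose that $F$ had no zero on the compact set of triples in the support with $(W_1,W_2)\in\mathcal U$. Then $|F|$ would be bounded below there, and $\tilde\theta$ would tend to zero on this set uniformly and faster than any power of $N$. This contradicts the last inequality, and the proof is complete.
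\end{proof}

\end{document}
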